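\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{rema}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fim}{\hfill$\blacksquare$\medskip}

\title{Optimal Sobolev indices for quadratic Schr\"odinger equations on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Schr\"odinger equation on the circle with nonlinearity $u^2$ or $\bar u^2$ is locally well-posed in $H^s$ if and only if $s\geq-1$. For $\bar u^2$ we also find the optimal index on $\T^2$ and $\T^3$, which is $-2/3$ and $-1/2$ respectively.
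\end{abstract}

\section{Introduction}

This paper concerns the periodic initial value problem (IVP)
\begin{equation}\label{IVP}
\left\{
\begin{array}{l}
iu_t+\Delta u=m(D)u+\alpha u^2+\beta\bar u^2,\quad x\in\T^d=(\R/2\pi\Z)^d,\\
u(0,x)=\phi(x),
\end{array}\right.
\end{equation}
where $\alpha,\beta\in\mathbb C$ and $m$ is a bounded function on $\Z^d$. The basic case is $m=0$. The choice $m(n)=\sqrt{|n|^2+|n|^4}-|n|^2$ gives the dispersion relation of the ``good'' Boussinesq equation.

These equations have long served to test how far below $L^2$ the Fourier restriction norm method of Bourgain \cite{B} can reach. The question is to find the smallest $s$ for which (\ref{IVP}) is locally well-posed in $H^s$.

Kenig, Ponce and Vega \cite{KPV} proved local well-posedness for $u^2$ and for $\bar u^2$ when $s>-3/4$ on the line and $s>-1/2$ on the circle. They also showed that their bilinear estimates fail below these indices. On the line the question was later settled by Bejenaru and Tao \cite{BT} for $u^2$ and by Kishimoto \cite{K1} for $\bar u^2$. In both cases the answer is $s\geq-1$.

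The periodic problem has remained open. For $u^2$ on the circle we know of no improvement on \cite{KPV}. For $\bar u^2$, Gr\"unrock \cite{Gr} obtained $s>-1/2$ on $\T^2$ and $s>-3/10$ on $\T^3$, and Liu \cite{L} reached $s>-2/3$ on $\T$ and $\T^2$. For $u^2$ on $\T^2$ and $\T^3$, the Strichartz estimates of \cite{B,BD} give $s>0$. In the negative direction, Kishimoto \cite{K3} proved norm inflation for both nonlinearities when $s<-1$ on $\T$, $s\leq-1$ on $\T^2$ and $s<-1/2$ on $\T^3$. The third monomial $u\bar u$ behaves differently and is not considered here; see \cite{K3,LO}.

We determine the optimal index in each of these six cases. On the circle we also reach the endpoint.
\begin{center}
\begin{tabular}{c|c|c|c|c}
nonlinearity & domain & known well-posed & known ill-posed & optimal index\\ \hline
$u^2$ & $\T$ & $s>-1/2$ & $s<-1$ & $-1$, attained\\
$\bar u^2$ & $\T$ & $s>-2/3$ & $s<-1$ & $-1$, attained\\
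$\bar u^2$ & $\T^2$ & $s>-2/3$ & $s\leq-1$ & $-2/3$\\
$\bar u^2$ & $\T^3$ & $s>-3/10$ & $s<-1/2$ & $-1/2$\\
$u^2$ & $\T^2$ & $s>0$ & $s\leq-1$ & $0$\\
$u^2$ & $\T^3$ & $s>0$ & $s<-1/2$ & $0$
\end{tabular}
\end{center}

One of our weights appears in Farah's work \cite{F} on the ``good'' Boussinesq equation. That equation has two characteristic curves, and its Bourgain spaces, introduced in \cite{FG}, measure the distance to both. Farah observed that this distance is comparable to $\la|\tau|-\xi^2\ra$, because the Boussinesq symbol is a bounded perturbation of $\xi^2$. All the interactions can then be handled with the algebraic relations of the Schr\"odinger equation, taken with both signs.

The same weight is useful here. The Schr\"odinger equation has only one characteristic parabola, $\tau=n^2$. Near $s=-1$, however, the worst interaction is between a free wave and the part of the solution that lies near the \emph{reflected} parabola $\tau=-n^2$. No weight depending on the distance to $\tau=n^2$ detects this part. We therefore measure the right-hand side of (\ref{IVP}) with Farah's two-sided weight. The solution is then small near the reflected parabola, and the algebraic relation with the opposite sign converts this smallness into the missing estimate. As in \cite{F}, a bounded change of the symbol costs nothing.

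We also use ideas from elsewhere. Weakening the norm at large modulations goes back to \cite{BT,K1}, and was done on tori in \cite{K2,L}. The identity (\ref{ID1}) below is a normal form in the sense of Shatah \cite{S}; normal forms were applied to the periodic Boussinesq equation in \cite{OS}.

We now define the spaces. To treat large data we work on $\T_\kappa^d=(\R/2\pi\kappa\Z)^d$ with $\kappa\geq1$. The frequency $n$ ranges over $(\kappa^{-1}\Z)^d$, and $dn$ is $\kappa^{-d}$ times counting measure. The space-time Fourier transform $\widetilde u(\tau,n)$ refers to the waves $e^{i(n\cdot x-\tau t)}$. Thus
\[
L=i\partial_t+\Delta\quad\textrm{and}\quad\bar L=-i\partial_t+\Delta
\]
have symbols $\tau-|n|^2$ and $-\tau-|n|^2$. With $\la a\ra=1+|a|$, put
\[
\sigma=\la\tau-|n|^2\ra,\qquad\mu=\la|\tau|-|n|^2\ra,\qquad\Lambda=(1+|\tau|+|n|^2)^{1/2},
\]
so that $\mu\leq\sigma$. We write $\|u\|_{X^{s,b}}=\|\la n\ra^s\sigma^b\widetilde u\|_{L^2}$. For dyadic $N\geq1$, $P_N$ is the smooth projection to $N/2\leq|n|\leq2N$ (to $|n|\leq2$ if $N=1$). Norms $L^p$ are taken in space-time unless stated otherwise.

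\begin{defi}\label{D1}
Let $d=1$. We denote by $\N$ the sum $\N_1+\N_2+L^1$, where
\[
\|F\|_{\N_1}=\|\mu^{-1}\widetilde F\|_{L^2}+\|\la n\ra^{-1}\mu^{-1}\widetilde F\|_{L^2_nL^1_\tau},\qquad
\|F\|_{\N_2}^2=\sum_NN^{-2}\|P_NF\|^2_{L^{4/3}+L^2}.
\]
We denote by $\E$ the Banach space of $u\in C_0(\R;H^{-1})$ with finite norm
\[
\|u\|_{\E}=\|u\|_W+\|u\|_{L^\infty_tH^{-1}}+\|Lu\|_{\N},\qquad
\|u\|_W=\big\|\min\{1,\la n\ra^{-1}\sigma^{5/8}\}\,\widetilde u\big\|_{L^2}.
\]
\end{defi}

The space $\N$ is invariant under complex conjugation. In dimension three a simpler space, of the type used in \cite{L}, is enough.

\begin{defi}\label{D2}
For $s,b\in\R$, the space $Z^{s,b}$ is given by the norm
\[
\|u\|_{Z^{s,b}}=\|\Lambda^s\sigma^b\widetilde u\|_{L^2}+\|\la n\ra^s\widetilde u\|_{L^2_nL^1_\tau}.
\]
\end{defi}

Products in these spaces are understood as $u_1u_2=\lim_NP_{\leq N}u_1\cdot P_{\leq N}u_2$. Our first two results concern the bilinear estimates.

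\begin{theo}\label{t1}
The following estimates hold uniformly in $\kappa\geq1$.
\begin{enumerate}
\item[$(i)$] If $d=1$, then $\|u_1u_2\|_{\N}\lesssim\|u_1\|_{\E}\|u_2\|_{\E}$.
\item[$(ii)$] If $d=3$, $0<\e\leq1/10$, $s=-1/2+\e$ and $b=1/2+\e/100$, then
\begin{equation}\label{BE}
\|\sigma^{-1}\,\overline{u_1u_2}\|_{Z^{s,b}}\lesssim\|u_1\|_{Z^{s,b}}\|u_2\|_{Z^{s,b}}.
\end{equation}
\end{enumerate}
\end{theo}

\begin{theo}\label{t2}
If $s<-2/3$, then (\ref{BE}) fails for every $b\in\R$ and $d\geq1$. The same is true with $u_1u_2$ in place of $\overline{u_1u_2}$.
\end{theo}

Thus the spaces $Z^{s,b}$ cannot pass the index of \cite{L}. Our main result does so on the circle.

\begin{theo}\label{t3}
Assume that either
\begin{enumerate}
\item[$(i)$] $d=1$ and $-1\leq s<0$, or
\item[$(ii)$] $d=3$, $\alpha=0$ and $-1/2<s<0$.
\end{enumerate}
For each $r>0$ there is $T>0$ with the following properties. If $\phi$ is smooth and $\|\phi\|_{H^s}\leq r$, the classical solution of (\ref{IVP}) exists on $[-T,T]$. The map $\phi\mapsto u$ has a unique continuous extension
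\[
\{\phi\in H^s(\T^d):\|\phi\|_{H^s}\leq r\}\longrightarrow C([-T,T];H^s(\T^d)),
\]
and this extension is Lipschitz. Each $u$ obtained in this way solves (\ref{IVP}) in the sense of distributions, with $u^2=\lim_N(P_{\leq N}u)^2$. In case $(i)$ one may take $T=c(1+r)^{-4}$, where $c$ depends only on $\alpha$, $\beta$ and $\sup|m|$.
\end{theo}

The last result shows that the gain on the circle is optimal, and that on $\T^2$ the obstruction at $-2/3$ belongs to the equation itself.

\begin{theo}\label{t4}
Let $m=0$, and assume one of the following:
\begin{enumerate}
\item[$(i)$] $d\geq1$, $(\alpha,\beta)\neq(0,0)$ and $s<-1$;
\item[$(ii)$] $d\geq2$, $(\alpha,\beta)=(0,1)$ and $s<-2/3$;
\item[$(iii)$] $d\geq2$, $(\alpha,\beta)=(1,0)$ and $s<0$.
\end{enumerate}
Then for every $\e>0$ there are $t\in(0,\e)$ and a smooth solution of (\ref{IVP}) on $[0,t]$ such that
\[
\|u(0)\|_{H^s}<\e\quad\textrm{and}\quad\|u(t)\|_{H^s}>1/\e.
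\]
\end{theo}

\begin{rema}
For the two monomials, case $(i)$ is contained in \cite{K3}; we include its short proof. The table follows from Theorems \ref{t3} and \ref{t4} together with the results quoted above. In dimensions two and three we do not decide what happens at the optimal index itself.
\end{rema}

Section 2 contains the linear estimates. Theorems \ref{t1} and \ref{t2} are proved in Sections 3 and 4, Theorem \ref{t3} in Section 5, and Theorem \ref{t4} in Section 6.

\section{Preliminary results}

In Sections 2 and 3 all implicit constants are independent of $\kappa$. The letters $K,M,N$ denote dyadic numbers $\geq1$, and $P_{\leq N/8}=0$ if $N<8$. A cube of side $K\geq1$ has $dn$-measure $O(K^d)$, so Bernstein's inequalities hold uniformly in $\kappa$. So does the Littlewood--Paley inequality. For $b>1/2$ and $p=1,2$, the inequalities of Cauchy--Schwarz and Young give
\begin{equation}\label{Y}
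\|\widetilde v\|_{L^2_nL^1_\tau}\lesssim\|v\|_{X^{0,b}},\qquad
\|\widetilde{vg}\|_{L^\infty_nL^p_\tau}\lesssim\|\widetilde v\|_{L^2_nL^1_\tau}\|\widetilde g\|_{L^2_nL^p_\tau}.
\end{equation}

We first recall the Strichartz estimates.

\begin{lemm}\label{l21}
\begin{enumerate}
\item[$(i)$] If $d=1$, then $\|u\|_{L^4}\lesssim\|u\|_{X^{0,3/8}}$.
\item[$(ii)$] Let $d=3$, $b=1/2+\delta$ with $0<\delta<1/8$, and $4\leq p\leq\infty$. If the spatial frequencies of $u$ lie in a cube of side $O(K)$, then
\[
\|u\|_{L^p}\lesssim K^{3/2-5/p}\|u\|_{X^{0,b}},\qquad\|u\|_{L^4}\lesssim K^{1/4+4\delta}\|u\|_{X^{0,1-b}}.
\]
\end{enumerate}
\end{lemm}

\textbf{Proof.} $(i)$ This is Bourgain's estimate \cite{B}, and we only check its uniformity. Suppose that $\sigma\sim L_j$ on the support of $\widetilde u_j$, with $L_1\leq L_2$. In the convolution $\widetilde u_1*\widetilde u_2$ at a given point, $n_1$ is confined to two intervals of length $O(L_2^{1/2})$. For each $n_1$, the variable $\tau_1$ is confined to an interval of length $O(L_1)$. Hence
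\[
\|u_1u_2\|_{L^2}\lesssim(L_1/L_2)^{1/8}(L_1L_2)^{3/8}\|u_1\|_{L^2}\|u_2\|_{L^2},
\]
and Schur's test gives the claim.

$(ii)$ Killip and Vi\c{s}an \cite{KV}, building on \cite{BD}, proved that
\[
\|e^{it\Delta}P_{\leq N}f\|_{L^p([0,1]\times\T^3)}\lesssim N^{3/2-5/p}\|f\|_{L^2(\T^3)},\qquad p>10/3.
\]
This estimate is scale invariant, so it holds on $[0,\kappa^2]\times\T^3_\kappa$, and in particular on $[0,1]\times\T_\kappa^3$. By Galilean invariance it holds for cubes with any center. The usual transference to $X^{0,b}$ gives the first inequality. The second follows by interpolation with the Sobolev bound $\|u\|_{L^4}\lesssim K^{3/4}\|u\|_{X^{0,1/4}}$. \fim

Fix $\theta\in C_0^\infty((-2,2))$ with $\theta=1$ on $[-1,1]$, and set
\[
S(\phi,F)=\theta(t)\Big(e^{it\Delta}\phi-i\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Big).
\]
For $1/2<b\leq1$ we have the standard estimate (see \cite{G})
\begin{equation}\label{ST}
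\|S(\phi,F)\|_{X^{s,b}}\lesssim\|\phi\|_{H^s}+\|F\|_{X^{s,b-1}}.
\end{equation}
If $\widetilde F$ is supported in $\{\sigma\geq2\}$, then
\begin{equation}\label{EL}
S(0,F)=\theta G-\theta e^{it\Delta}G(0),\qquad G=L^{-1}F.
\end{equation}

\begin{lemm}\label{l22}
\begin{enumerate}
\item[$(i)$] If $d=1$, then $\|S(\phi,F)\|_{\E}\lesssim\|\phi\|_{H^{-1}}+\|F\|_{\N}$.
\item[$(ii)$] If $s\leq0$ and $1/2<b\leq1$, then $\|S(\phi,F)\|_{Z^{s,b}}\lesssim\|\phi\|_{H^s}+\|\sigma^{-1}F\|_{Z^{s,b}}$.
\end{enumerate}
\end{lemm}

\textbf{Proof.} Translating $\tau$ by $\tau'$ changes $\sigma$, $\mu$ and $\Lambda$ by at most a factor $C\la\tau'\ra$. Hence multiplication by $\theta$ is bounded on $\N$ and on $Z^{s,b}$.

$(i)$ Let $u=S(\phi,F)$. We first bound $u$ in $W\cap C_0(\R;H^{-1})$. Note that $W$ contains both $X^{-1,5/8}$ and $L^2$.

By the dual of Lemma \ref{l21}$(i)$, $\N_2\subset X^{-1,-3/8}$. So (\ref{ST}) takes care of $\phi$ and of $F\in\N_2$.

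Let $F\in\N_1$. The part of $F$ in $\{\sigma<2\}$ belongs to $L^2\subset\N_2$. For the rest we use (\ref{EL}). Since $\mu\leq\sigma$, the function $G$ is bounded in $L^2\cap C_b(\R;H^{-1})$ by $\|F\|_{\N_1}$.

Let $\phi=0$ and $F\in L^1$. Then $u\in C_0(\R;H^{-1})$, because $L^1_x\subset H^{-1}$. For each $n$, the function $e^{itn^2}\widehat u(t,n)$ is supported in $[-2,2]$ and has total variation $O(\|F\|_{L^1})$. Therefore $|\widetilde u|\lesssim\sigma^{-1}\|F\|_{L^1}$, and
\[
\|u\|_W^2\lesssim\|F\|_{L^1}^2\iint\sigma^{-2}\min\{1,\la n\ra^{-2}\sigma^{5/4}\}\,d\tau\,dn
\lesssim\|F\|_{L^1}^2\int\la n\ra^{-8/5}dn\lesssim\|F\|_{L^1}^2.
\]

It remains to bound $Lu$. We have $Lu=\theta F+i\theta'u^\flat$, where $u^\flat$ is defined like $u$ with a cutoff equal to $1$ on $[-2,2]$. The bounds just proved apply to $u^\flat$, so $\theta'u^\flat\in L^2_tH^{-1}\subset\N_2$.

$(ii)$ Since $s\leq0$, we have $X^{s,b}\subset Z^{s,b}$. On $\{\sigma<2\}$ we have $\Lambda\sim\la n\ra$, so (\ref{ST}) takes care of $\phi$ and of this part of $F$. For the rest we use (\ref{EL}) and $\|G(0)\|_{H^s}\lesssim\|G\|_{Z^{s,b}}\lesssim\|\sigma^{-1}F\|_{Z^{s,b}}$. \fim

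\section{Bilinear estimates}

We begin with two criteria for membership in $\N$. In both, $d=1$.

\begin{lemm}\label{l31}
We have $\|\partial_xh\|_{\N_2}\lesssim\|h\|_{L^{4/3}}$.
\end{lemm}

\textbf{Proof.} Since $4/3\leq2$, the Minkowski and Littlewood--Paley inequalities give $\sum_N\|P_Nh\|_{L^{4/3}}^2\lesssim\|h\|_{L^{4/3}}^2$. Now apply Bernstein's inequality. \fim

\begin{lemm}\label{l32}
Suppose that $g$ has spatial frequencies $O(N)$ and that $\widetilde{vg}$ vanishes for $|\tau|<N^2/10$. Then
\[
\|vg\|_{\N}\lesssim N^{-1}\|v\|_{X^{0,5/8}}\|g\|_{L^2}.
\]
\end{lemm}

\textbf{Proof.} Normalize $\|v\|_{X^{0,5/8}}=\|g\|_{L^2}=1$. By Lemma \ref{l21}$(i)$,
\[
\|(1-P_{\leq N/8})(vg)\|_{\N_2}\lesssim N^{-1}\|v\|_{L^4}\|g\|_{L^2}\lesssim N^{-1}.
\]
In $F=P_{\leq N/8}(vg)$ we may assume that $v$ has spatial frequencies $O(N)$, so that $\|v\|_{L^\infty}\lesssim N^{1/2}$. On the support of $\widetilde F$ we have $n^2\leq N^2/16$, and hence $\mu\gtrsim N^2$. Thus $\|\mu^{-1}\widetilde F\|_{L^2}\lesssim N^{-3/2}$. By Cauchy--Schwarz in $\tau$ and (\ref{Y}),
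\[
\|\mu^{-1}\widetilde F\|_{L^\infty_nL^1_\tau}\lesssim N^{-1}\|\widetilde{vg}\|_{L^\infty_nL^2_\tau}\lesssim N^{-1}.
\]
As $\la n\ra^{-1}\in L^2_n$, we obtain $\|F\|_{\N_1}\lesssim N^{-1}$. \fim

We will use the algebraic relation of the Schr\"odinger equation with both signs. In physical variables it reads
\begin{align}
2\,\partial_xw_1\,\partial_xw_2&=L(w_1w_2)-w_1Lw_2-w_2Lw_1,\label{ID1}\\
v\,\bar Lf&=\bar L(vf)+fLv-2\,\partial_x(f\,\partial_xv).\label{ID2}
\end{align}
Both identities follow from the Leibniz rule.

\medskip
\textbf{Proof of Theorem \ref{t1}$(i)$.} The operators $P_{\leq N}$ converge strongly to the identity on $\E$. We may therefore assume that $u_1$ and $u_2$ have bounded spatial frequencies, and that $\|u_j\|_{\E}=1$.

Write $u_j=v_j+y_j$, where $\widetilde v_j$ is the restriction of $\widetilde u_j$ to $\{\sigma^{5/8}\leq10^{-3}\la n\ra\}$. On this set $|n|\geq999$ and $|\tau-n^2|\leq n^2/10$. By the definition of $W$,
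\[
\|v_j\|_{X^{-1,5/8}}+\|y_j\|_{L^2}\lesssim1.
\]
Let $v$ be either $v_1$ or $v_2$, and put $v_N=P_Nv$ and $a_N=\|v_N\|_{X^{-1,5/8}}$. Then $\sum a_N^2\lesssim1$, and $\widetilde v_N$ is supported in $N^2/5\leq\tau\leq5N^2$. From Lemma \ref{l21}$(i)$, (\ref{Y}) and the bound $\sigma^{3/8}\lesssim N^{3/5}$ on the support, we get
\begin{equation}\label{V}
\|v_N\|_{L^2\cap L^4}+\|\widetilde v_N\|_{L^2_nL^1_\tau}\lesssim Na_N,\qquad
\|v_N\|_{L^\infty}\lesssim N^{3/2}a_N,\qquad
\|Lv_N\|_{L^2}\lesssim N^{8/5}a_N.
\end{equation}

Clearly $\|y_1y_2\|_{L^1}\lesssim1$. By symmetry, only $v_1v_2$ and $v_1y_2$ remain.

\medskip
\emph{The product $v_1v_2$.} Put $w_j=\partial_x^{-1}v_j$, so that $\|w_j\|_{X^{0,5/8}}\lesssim1$, and apply (\ref{ID1}). The Fourier transform of $w_1w_2$ is supported in $\tau>0$, where $|\tau-n^2|\leq\mu$. Hence
\[
\|L(w_1w_2)\|_{\N_1}\lesssim\|w_1\|_{L^4}\|w_2\|_{L^4}+\|\widetilde{w_1w_2}\|_{L^\infty_nL^1_\tau}\lesssim1.
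\]
Next, $\|LP_Nw_2\|_{L^2}\lesssim N^{3/5}$, and the product $w_1\,LP_Nw_2$ has time frequencies $\tau\geq N^2/5$. Lemma \ref{l32} gives
\[
\|w_1Lw_2\|_{\N}\lesssim\sum_NN^{-2/5}\lesssim1.
\]
The term $w_2Lw_1$ is symmetric.

\medskip
\emph{The product $v_1y_2$, separated frequencies.} From now on $v=v_1$, $y=y_2$ and $y_M=P_My$. The spatial frequencies of $v_NP_{\leq N/8}y$ are of size $N$, and those of $y_MP_{\leq M/8}v$ are of size $M$. Since $\|P_{\leq M/8}v\|_{L^4}\lesssim M$, H\"older's inequality yields
\[
\Big\|\sum_Nv_NP_{\leq N/8}y\Big\|_{\N_2}^2\lesssim\sum_Na_N^2\|y\|_{L^2}^2\lesssim1,\qquad
\Big\|\sum_My_MP_{\leq M/8}v\Big\|_{\N_2}^2\lesssim\sum_M\|y_M\|_{L^2}^2\lesssim1.
\]

\medskip
\emph{The product $v_1y_2$, comparable frequencies.} It remains to sum $v_Ny_M$ over $N/4\leq M\leq4N$. Choose $\rho\in C_0^\infty((-\infty,0))$ equal to $1$ on $[-6,-1/10]$, and let $\Pi$ be the multiplier $\rho(\tau/N^2)$. The product $v_N(1-\Pi)y_M$ has time frequencies $|\tau|\geq N^2/10$. By Lemma \ref{l32} its norm in $\N$ is $O(a_N\|y_M\|_{L^2})$, and this is summable.

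We are left with $v_N\Pi y_M$, which contains the interaction with the reflected parabola. Here we use the bound on $Lu_2$. Since $\widetilde v_2$ is supported in $\tau>0$, we have $\Pi y_M=\Pi P_Mu_2$. On the Fourier support of this function, $|\tau-n^2|\sim N^2$. Hence
\[
\Pi y_M=N^{-2}TP_MLu_2,
\]
where $T$ has symbol $N^2\rho(\tau/N^2)\chi(n/N)/(\tau-n^2)$ and $\chi\in C_0^\infty$ equals $1$ on $[-8,8]$. This symbol is a fixed test function of $(\tau/N^2,n/N)$. So $T$ is bounded on every $L^p$, uniformly in $N$ and $\kappa$.

Write $Lu_2=G_1+G_2+G_3$ with $\|G_1\|_{\N_1}+\|G_2\|_{\N_2}+\|G_3\|_{L^1}\leq2$. By (\ref{V}),
\begin{align*}
\|N^{-2}v_NTP_MG_3\|_{L^1}&\lesssim N^{-1/2}a_N,\\
\|N^{-2}v_NTP_MG_2\|_{L^1}&\lesssim a_NM^{-1}\|P_MG_2\|_{L^{4/3}+L^2}.
\end{align*}
Both bounds are summable, the second by Cauchy--Schwarz.

For $G_1$, put $f=(\bar L+i)^{-1}TP_MG_1$ and $b_M=\|\mu^{-1}\widetilde{P_MG_1}\|_{L^2}$, so that $\sum b_M^2\lesssim1$. On $\tau<0$ the symbol of $\bar L+i$ has size $\mu$; this is where the two-sided weight is needed. Also $\widetilde f$ is supported in $|\tau|\lesssim N^2$. Therefore
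\[
\|f\|_{L^2}\lesssim b_M,\qquad\|\widetilde f\|_{L^2_nL^1_\tau}\lesssim Nb_M.
\]
By (\ref{ID2}),
\begin{equation}\label{SP}
N^{-2}v_NTP_MG_1=N^{-2}f(L+i)v_N-2N^{-2}\partial_x(f\,\partial_xv_N)+N^{-2}\bar L(v_Nf).
\end{equation}
We show that each term has norm $O(a_Nb_M)$ in $\N$, which is summable and completes the proof.

The first term is $O(N^{-2/5}a_Nb_M)$ in $L^1$, by (\ref{V}). The second is $O(a_Nb_M)$ in $\N_2$, by Lemma \ref{l31} and $\|\partial_xv_N\|_{L^4}\lesssim N^2a_N$. For the third we split the symbol of $\bar L$ as
\[
-\tau-n^2=-\mathrm{sgn}(\tau)\,(|\tau|-n^2)-2n^2\mathbf 1_{\{\tau>0\}}.
\]
The first summand is bounded by $\mu$. By (\ref{Y}) and (\ref{V}), its contribution has norm in $\N_1$ at most
\[
CN^{-2}\big(\|v_N\|_{L^\infty}\|f\|_{L^2}+\|\widetilde v_N\|_{L^2_nL^1_\tau}\|\widetilde f\|_{L^2_nL^1_\tau}\big)\lesssim a_Nb_M.
\]
The contribution of the second summand is $\partial_xh$, where $h=2N^{-2}\Pi_+\partial_x(v_Nf)$ and $\Pi_+$ is the Riesz projection to $\tau>0$. This projection is bounded on $L^{4/3}$, and $v_Nf$ has spatial frequencies $O(N)$. Hence
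\[
\|h\|_{L^{4/3}}\lesssim N^{-1}\|v_N\|_{L^4}\|f\|_{L^2}\lesssim a_Nb_M,
\]
and Lemma \ref{l31} applies. \fim

\textbf{Proof of Theorem \ref{t1}$(ii)$.} Put $\delta=\e/100$ and $a=s+2b=1/2+\e+2\delta$. As before we may assume that the spatial frequencies are bounded and that $\|u_j\|_{Z^{s,b}}=1$. Let
\[
R=\{(\tau,n):|n|\geq10,\ |\tau-|n|^2|\leq|n|^2/10\}.
\]
On $R$ we have $\Lambda\sim\la n\ra$, and off $R$ we have $\sigma\sim\Lambda^2$. Write $u_j=v_j+y_j$, where $\widetilde v_j$ is the restriction of $\widetilde u_j$ to $R$. In this proof a subscript $N$ denotes restriction to $N\leq\Lambda<2N$. Then, omitting the index $j$,
\[
\|v\|_{X^{s,b}}\lesssim1,\qquad\|v_N\|_{X^{0,b}}\lesssim N^{-s},\qquad\|y_M\|_{L^2}\lesssim M^{-a}.
\]

Fix a small constant $c>0$. Where $\la n\ra\geq c\Lambda$, the second norm in Definition \ref{D2} is controlled by the first, because $b>1/2$. By duality it is enough to bound $\iint u_1u_2g\,dx\,dt$ for functions $g$ of three kinds:
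\begin{enumerate}
\item[(A)] $\widetilde g$ is supported in $R$, and $\|g\|_{X^{-s,1-b}}\leq1$;
\item[(B)] $\widetilde g$ is supported off $R$, and $\|\Lambda^{2-a}\widetilde g\|_{L^2}\leq1$;
\item[(C)] $\widetilde g$ is supported in $\{\la n\ra\leq c\Lambda\}$, and $|\widetilde g|\leq\Lambda^{-2}\la n\ra^s\varphi(n)$ with $\|\varphi\|_{L^2}\leq1$.
\end{enumerate}
In all three cases,
\begin{equation}\label{TEST}
\|g_K\|_{L^p}\lesssim K^{1-5/p+\e+4\delta},\qquad p=4,\infty.
\end{equation}
In case (A) this follows from Lemma \ref{l21}$(ii)$, since $\|g_K\|_{X^{0,b}}\lesssim K^{s+4\delta}$. In cases (B) and (C) it follows from the Hausdorff--Young and H\"older inequalities.

We decompose the three factors dyadically, and let $N_*$ be the largest of the three dyadic parameters. The two largest parameters must be comparable. Any bound by a negative power of $N_*$ can be summed.

\medskip
\emph{The terms $y_{M_1}y_{M_2}g_K$ with $M_1\geq M_2$.} If $M_1\sim M_2$, we use $L^2\times L^2\times L^\infty$ and obtain the bound $M_1^{-2a}K^{1+\e+4\delta}\lesssim N_*^{-\e}$. Otherwise $K\sim M_1$. We then use $L^2\times L^4\times L^4$ and Bernstein's inequality, and obtain
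\[
M_1^{-a}M_2^{5/4-a}K^{-1/4+\e+4\delta}\lesssim N_*^{-\e}.
\]

\emph{The terms $v_Ny_Mg_K$.} Suppose first that $M\sim N_*$. If $K<N$, decompose the spatial frequencies of $v_N$ and $y_M$ into cubes of side $K$. Each cube for $v_N$ interacts with $O(1)$ cubes for $y_M$. Using $L^4\times L^2\times L^4$, Lemma \ref{l21}$(ii)$, (\ref{TEST}) and Cauchy--Schwarz over the cubes, we obtain
\[
\min\{N,K\}^{1/4}N^{-s}M^{-a}K^{-1/4+\e+4\delta}\lesssim N_*^{-\e+2\delta}.
\]
The same bound holds for $K\geq N$, with no decomposition.

Suppose now that $M\ll N\sim K$. The relevant spatial frequencies of $g_K$ are then of size $K$, so case (C) does not occur if $c$ is small. In case (B) the term is bounded by
\[
\|v_N\|_{L^\infty_tL^2_x}\|y_M\|_{L^2_tL^\infty_x}\|g_K\|_{L^2}\lesssim N^{-s}M^{3/2-a}K^{a-2}\lesssim N_*^{-\e}.
\]
In case (A) we decompose $v_N$ and $g_K$ into cubes of side $M$ and use both inequalities of Lemma \ref{l21}$(ii)$. This gives
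\[
M^{1/2+4\delta-a}\|v_N\|_{X^{s,b}}\|g_K\|_{X^{-s,1-b}}=M^{-\e+2\delta}\|v_N\|_{X^{s,b}}\|g_K\|_{X^{-s,1-b}},
\]
which is summable in $M$, and in $N\sim K$ by Cauchy--Schwarz.

\medskip
\emph{The terms $v_{N_1}v_{N_2}g_K$ with $N_1\geq N_2$.} The product $v_{N_1}v_{N_2}$ has positive time frequencies of size $N_1^2$, so $K\sim N_1$. In case (A) the integral vanishes, because three positive time frequencies cannot sum to zero. In case (B), a decomposition into cubes of side $N_2$ and Lemma \ref{l21}$(ii)$ give
\[
\|v_{N_1}v_{N_2}\|_{L^2}\|g_K\|_{L^2}\lesssim N_2^{1/2}(N_1N_2)^{-s}K^{a-2}\lesssim N_*^{-\e+2\delta}.
\]
In case (C), (\ref{Y}) gives the bound
\[
\|\widetilde{v_{N_1}v_{N_2}}\|_{L^\infty_nL^1_\tau}\,K^{-2}\int_{|n|\lesssim K}\la n\ra^s\varphi(n)\,dn\lesssim N_1^{-2s}K^{s-1/2}\lesssim N_*^{-\e}.
\]
This finishes the proof. \fim

\section{Counterexample to the bilinear estimate (\ref{BE})}

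\textbf{Proof of Theorem \ref{t2}.} The examples are of the kind introduced in \cite{KPV}. Let $\kappa=1$, let $\theta_0\neq0$ be a Schwartz function with compactly supported Fourier transform, and put
\[
e_\pm=\theta_0(t)e^{i(\pm Nx_1-N^2t)}.
\]
For large $N$ we have $\|e_\pm\|_{Z^{s,b}}\sim N^s$ and $\|\bar e_+\|_{Z^{s,b}}\sim N^s(1+N^{2b})$. Suppose that one of the two estimates holds.

Since $e_+\bar e_+=|\theta_0|^2$ does not depend on $N$, we must have $1\lesssim N^{2s}(1+N^{2b})$. Hence $b\geq-s$.

Since $e_+e_-=\theta_0^2e^{-2iN^2t}$, we must also have $N^{s+2b-2}\lesssim N^{2s}$. Hence $2b\leq2+s$.

Together these inequalities give $s\geq-2/3$. \fim

\begin{rema}
When $d=1$, the functions $Ne_+$ and $\bar e_+$ are bounded in $W\cap L^\infty_tH^{-1}$, while their product is $N|\theta_0|^2$. So the term $\|Lu\|_{\N}$ cannot be dropped from Definition \ref{D1}.
\end{rema}

\section{Local well-posedness}

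\textbf{Proof of Theorem \ref{t3}.} In case $(i)$ let $s_0=-1$ and $Y=\E$. In case $(ii)$ let $s_0=-1/2+\e\leq s$ and $Y=Z^{s_0,b}$, with $\e$ and $b$ as in Theorem \ref{t1}$(ii)$. In both cases $Y\subset C_b(\R;H^{s_0})$.

\begin{enumerate}
\item \textit{Rescaling.} The function $\kappa^{-2}u(t/\kappa^2,x/\kappa)$ solves (\ref{IVP}) on $\T_\kappa^d$, with $m$ replaced by $m_\kappa(n)=\kappa^{-2}m(\kappa n)$. Its initial value $\phi^\kappa$ satisfies
\[
\|\phi^\kappa\|_{H^{s_0}(\T^d_\kappa)}\lesssim\kappa^{d/2-2-s_0}\|\phi\|_{H^{s_0}(\T^d)}.
\]
The exponent is $-1/2$ in case $(i)$ and $-\e$ in case $(ii)$. By taking $\kappa$ large we make both $\sup|m_\kappa|$ and the norm of $\phi^\kappa$ as small as we like. It is enough to solve the rescaled problem on $[-1,1]$, which gives $T=\kappa^{-2}$. In case $(i)$ we may take $\kappa=C(1+r)^2$. From now on we write $\phi$ for $\phi^\kappa$.

\item \textit{Existence.} Consider the map
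\[
\Gamma(u)=S\big(\phi,\ m_\kappa(D)u+\alpha u^2+\beta\bar u^2\big).
\]
In case $(i)$ the linear term is controlled because $W\subset L^2_tH^{-1}\subset\N_2$. In case $(ii)$ it is controlled because $\sigma\geq1$. Recall also that $\N$ is invariant under conjugation. Lemma \ref{l22} and Theorem \ref{t1} therefore give
\begin{align*}
\|\Gamma(u)\|_Y&\leq C\big(\|\phi\|_{H^{s_0}}+\kappa^{-2}\|u\|_Y+\|u\|_Y^2\big),\\
\|\Gamma(u)-\Gamma(u')\|_Y&\leq C\big(\kappa^{-2}+\|u\|_Y+\|u'\|_Y\big)\|u-u'\|_Y,
\end{align*}
with $C$ independent of $\kappa$. For large $\kappa$ and small $\phi$, the map $\Gamma$ is a contraction on a small ball of $Y$. Its fixed point $\Psi(\phi)$ solves the equation for $|t|<1$, with $u^2$ understood as in the statement.

Since $\Gamma$ is a real polynomial in $(\phi,u)$, the implicit function theorem shows that $\Psi$ is real-analytic on a small ball of $H^{s_0}$. After shrinking the ball, the first two derivatives of $\Psi$ are bounded on it. By uniqueness of the fixed point, $\Psi$ commutes with spatial translations.

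\item \textit{Smooth data and uniqueness.} If $\phi$ is smooth, the map $h\mapsto\phi(\cdot+h)$ is smooth with values in $H^{s_0}$. Hence $h\mapsto\Psi(\phi)(\cdot,\cdot+h)$ is smooth with values in $C([-1,1];H^{s_0})$. It follows that $u=\Psi(\phi)$ belongs to $C([-1,1];H^k)$ for every $k$. Then $\lim_N(P_{\leq N}u)^2$ is the pointwise square for $|t|<1$, so $u$ is the classical solution. Smooth data are dense, so a continuous extension of the classical solution map is unique.

\item \textit{Lipschitz dependence in $H^s$.} For $s=s_0$ this follows from item 2. Otherwise $0<s-s_0<1$. With $\delta_hf=f(\cdot+h)-f$ we have
\[
\|f\|_{H^s}^2\sim\|f\|_{H^{s_0}}^2+\int_{|h|\leq1}\|\delta_hf\|_{H^{s_0}}^2\frac{dh}{|h|^{d+2(s-s_0)}}.
\]
The bounds on the derivatives of $\Psi$ and its translation invariance give
\[
\|\delta_h(\Psi(\phi)-\Psi(\phi'))\|_Y\lesssim\|\delta_h(\phi-\phi')\|_{H^{s_0}}+\|\phi-\phi'\|_{H^{s_0}}\|\delta_h\phi'\|_{H^{s_0}}.
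\]
Squaring and integrating in $h$, we see that $\Psi$ is Lipschitz from bounded sets of $H^s$ to $L^\infty_tH^s$. Continuity in time with values in $H^s$ follows by approximation with smooth data. \fim
\end{enumerate}

\section{Proof of Theorem \ref{t4}}

If $v$ solves (\ref{IVP}) on $\T^d$ with $m=0$, then so does
\[
u(t,x)=N^2v(N^2t,Nx)
\]
for every integer $N\geq1$. We take for $v(0)$ a fixed trigonometric polynomial of mean zero, multiplied by a small number $a>0$. Denoting by $v_n$ the Fourier coefficients of $v$, we have
\begin{equation}\label{SC}
\|u(0)\|_{H^s}\sim N^{2+s}a,\qquad\|u(t)\|_{H^s}\gtrsim N^2\la Nn\ra^s|v_n(N^2t)|\quad\textrm{for every }n.
\end{equation}
We estimate $v$ in the algebra norm $\|v\|=\sum_n|v_n|$. The group $e^{it\Delta}$ preserves this norm, and a smooth solution can be continued as long as the norm stays bounded. Put $v^0=e^{it\Delta}v(0)$.

\medskip
\textbf{Case $(i)$.} Let $v(0)=2a\cos x_1$. For $0\leq t\leq1$ we have $\|v-v^0\|\lesssim a^2$, and so
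\[
v_0(t)=-2ia^2\int_0^t(\alpha e^{-2it'}+\beta e^{2it'})\,dt'+O(a^3).
\]
Fix $t_0\in(0,1)$ for which the integral is not zero. Take $a=N^{-1+\eta}$ with $0<\eta<\min\{1,-1-s\}$. By (\ref{SC}), $\|u(0)\|_{H^s}\to0$ as $N\to\infty$, while $\|u(t_0N^{-2})\|_{H^s}\gtrsim N^{2\eta}$.

\medskip
\textbf{Case $(ii)$.} Let
\[
v(0)=a\big(e^{ix_1}+e^{ix_2}+e^{i(x_1+x_2)}\big).
\]
Write $\Phi=|n|^2+|n_1|^2+|n_2|^2$, and let $\sum'$ denote the sum over $n_1+n_2=-n$ with $\Phi\neq0$. Define $z$ by
\[
z_n=v_n+{\sum}'\,\Phi^{-1}\overline{v_{n_1}}\,\overline{v_{n_2}}.
\]
Then $\|z-v\|\leq\|v\|^2$. Using $i\partial_t\overline{v_k}=-|k|^2\overline{v_k}-(v^2)_{-k}$, we find
\begin{equation}\label{NF}
Lz=\overline{v_0}^{\,2}+C(v),\qquad C(v)_n=-2{\sum}'\,\Phi^{-1}(v^2)_{-n_1}\overline{v_{n_2}}.
\end{equation}
The cubic map $C$ is bounded in the norm $\|\cdot\|$.

Let $D(t)=\|v(t)-v^0(t)\|$. Since $v^0$ has mean zero, $|v_0|\leq D$. As long as $D\leq a$, (\ref{NF}) gives
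\[
D(t)\lesssim a^2+\int_0^t\big(D(t')^2+a^3\big)\,dt'.
\]
Let $t_1=\delta a^{-3/2}$, where $\delta>0$ is small and fixed, and let $a$ be small depending on $\delta$. A continuity argument shows that $v$ exists on $[0,t_1]$ and that $D\lesssim\delta a^{3/2}$ there.

The only way to write one of the three frequencies of $v^0$ as a sum of two of them is $(1,1)=(1,0)+(0,1)$. The two summands are orthogonal, so the time oscillations cancel:
\[
C(v^0)_0=-\sum_{k\neq0}\frac{((v^0)^2)_k\,\overline{v^0_k}}{|k|^2}=-\frac{2a^2e^{-2it}\cdot ae^{2it}}{2}=-a^3.
\]
The zero mode of (\ref{NF}) thus becomes
\[
i\partial_tz_0=-a^3+O(D^2+a^2D)=-a^3\big(1+O(\delta^2+a^{1/2})\big).
\]
Since $|z_0-v_0|\lesssim a^2$, we conclude that $|v_0(t_1)|\geq\frac12\delta a^{3/2}$.

Take $a=N^{-4/3+\eta}$ with $0<\eta<\min\{1,-2/3-s\}$. By (\ref{SC}), as $N\to\infty$,
\[
\|u(0)\|_{H^s}\sim N^{2/3+s+\eta}\to0,\qquad\|u(t_1N^{-2})\|_{H^s}\gtrsim\delta N^{3\eta/2}\to\infty,
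\]
and $t_1N^{-2}=\delta N^{-3\eta/2}\to0$.

\medskip
\textbf{Case $(iii)$.} By case $(i)$ we may assume that $-1\leq s<0$. Let $v(0)=a(e^{ix_1}+e^{ix_2})$, and define
\[
z_n=v_n+\sum_{\substack{n_1+n_2=n\\n_1\cdot n_2\neq0}}\frac{v_{n_1}v_{n_2}}{2n_1\cdot n_2},\qquad
B(v)_n=\sum_{\substack{n_1+n_2=n\\n_1\cdot n_2=0}}v_{n_1}v_{n_2}.
\]
Then $\|z-v\|\leq\|v\|^2$ and $\|Lz-B(v)\|\lesssim\|v\|^3$. The function
\[
v^*=v^0-2ia^2t\,e^{i(x_1+x_2-2t)}
\]
solves $Lv^*=B(v^*)$ exactly.

Fix $A\geq1$ and let $D=\|v-v^*\|$. For $t\leq A/a$ we have $\|v^*\|\lesssim Aa$. Hence, as long as $D\leq a$,
\[
D(t)\lesssim A^2a^2+\int_0^t\big(Aa\,D(t')+A^3a^3\big)\,dt'.
\]
For small $a$, Gronwall's inequality and a continuity argument give $D\leq C_Aa^2$ on $[0,A/a]$. At time $A/a$ the coefficient of $e^{i(x_1+x_2)}$ in $v$ therefore has modulus at least $Aa$.

Take $a=A^{-1/2}N^{-2-s}$. By (\ref{SC}), $\|u(0)\|_{H^s}\sim A^{-1/2}$, while $\|u(t)\|_{H^s}\gtrsim A^{1/2}$ at time $t=A^{3/2}N^s$. Choosing first $A$ and then $N$ large completes the proof. \fim

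\end{document}
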